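\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Xc}{X^{(i)}}
\newcommand{\hj}{\widehat{\jmath}}

\title{Adaptive confidence bands for irregular curves:\\ how much replication is needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
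Confidence bands for the trajectories of functional data are studied. The $N$ curves have unknown regularity. Each is observed with heteroscedastic errors at $\m$ random points of unknown density. For a single curve, it is known that no honest band adapts to the regularity. We show that replication removes this obstruction, without any self-similarity condition or model for the law of the curves. We determine, up to constants, the smallest expected width of an honest band for every $N$ and all large $\m$. This gives the exact order of the number of curves needed for adaptation. It is polynomial in $\m$, with an exponent that has infinitely many phase transitions. One explicit band is optimal for all regularities. The analogous problem at a point is also solved. With polynomially many curves, a second band adapts to a regularity that varies arbitrarily over the domain. In contrast, honest bands for the mean and covariance functions remain subject to the single-curve lower bound.
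\end{abstract}

\section{Introduction}

In many experiments the unit of observation is a curve, seen only through finitely many noisy measurements. What separates functional data analysis (FDA) from nonparametric regression is replication: many curves come from the same process. One hopes that the sample reveals how regular the curves are, and hence how accurately they can be reconstructed. This paper determines when it does.

To fix the framework, let $\cT=[0,1]$. Let $X^{(1)},\dots,X^{(N)}$ be independent copies of a process $X=(X_t:t\in\cT)$ with law $P$, mean function $\mu$ and covariance function $\Gamma$. We observe the pairs $(Y^{(i)}_k,T^{(i)}_k)$, where
\begin{equation}\label{model}
Y^{(i)}_k=\Xc(T^{(i)}_k)+\varepsilon^{(i)}_k,\qquad 1\le k\le\m,\quad 1\le i\le N,
\end{equation}
the $T^{(i)}_k$ are random design points and the $\varepsilon^{(i)}_k$ are centered errors. A band for $X^{(1)}$ on a set $S\subset\cT$ is a family of intervals $\cC(t)$, $t\in S$, computed from the data on all $N$ curves. It has level $1-\alpha$ if
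\begin{equation}\label{cover}
\PP\big[X^{(1)}_t\in\cC(t)\text{ for all }t\in S\big]\ge1-\alpha ,
\end{equation}
where the probability is over the curves, the design and the errors. The band is \emph{honest} if \eqref{cover} holds for every law $P$ carried by a given H\"older ball with exponent $H_0$. For $N=1$, this is the classical requirement that each fixed function in the ball be covered. A band on $\cT$ is \emph{adaptive} if its width has the order $(\log\m/\m)^{H/(2H+1)}$ when the curves happen to have a larger regularity $H$.

The regularity of the curves determines the optimal rates in FDA. See \citet{CY11} for the mean, and \citet{CH26} and \citet{YY26} for recent results on the covariance. \citet{GKP22,GKP25} argue that replication makes this regularity learnable. They estimate a local exponent $H_t$, and use it to tune estimators of the curves, of $\mu$ and of $\Gamma$. Their guarantees rest on the two-sided relation
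\begin{equation}\label{power}
\EE[(X_u-X_v)^2]\approx L_t^2|u-v|^{2H_t}\qquad\text{for $u,v$ near $t$},
\end{equation}
which lets one extrapolate from coarse scales to fine ones. They do not construct confidence sets. The bands of \citet{YMW05} for individual trajectories rely on Gaussian assumptions and a truncated expansion. The conformal bands of \citet{LRW15} concern a new, unobserved curve, so their width does not vanish.

For a single curve, honest adaptive intervals and bands do not exist \citep{Low97,GW08}. This barrier is usually avoided by changing the problem. One can exclude functions, by a self-similarity condition which plays the role of \eqref{power} \citep{PT00,GN10,Bull12,PR19}, or by a separation condition \citep{HN11}. \citet{Arm21} shows that the self-similarity constant must then be specified. One can also give up coverage at some of the points $t$ \citep{CLM14}. It is therefore natural to ask what replication achieves by itself, when no law $P$ is excluded and the whole curve must be covered.

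In this paper, we answer this question at the level of rates, logarithmic factors included. We find the smallest expected width of an honest band for every $N$, and a band that attains it without knowledge of $H$. Adaptation turns out to be possible exactly when $N$ exceeds an explicit threshold, polynomial in $\m$. Consider, for instance, a band that must be valid for Lipschitz curves and optimal for twice differentiable ones. Up to logarithms, replication brings nothing below $\m^{1/3}$ curves, and $\m^{4/5}$ curves are necessary and sufficient for full adaptation. We also construct an honest band whose width at each $t$ adapts to the local regularity $H_t$. It uses only an upper bound on the local oscillations of the curves, and no condition on the map $t\mapsto H_t$.

To the best of our knowledge, neither the existence of such bands nor the limits to their width were known. Several ingredients come from earlier work. Criterion \eqref{cover} is the empirical Bayes coverage of \citet{Mor83}. The closest idea is due to \citet{AKP22}, who obtain this coverage for many scalar means by estimating moments of the bias across units; see also \citet{Xie26}. Those papers do not treat simultaneous coverage of a function or adaptation to smoothness. Estimating a squared bias is the classical route to adaptive $\mathbb L^2$ confidence balls \citep{Li89,RV06}, and \citet{Car13} studies $\mathbb L^p$ balls. Unbiased estimation of even powers, and lower bounds by moment matching, go back to \citet{LNS99}. They are developed by \citet{CL11} and, for testing imprecise hypotheses, by \citet{Ing01} and \citet{KMWB25}.

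Section~\ref{sec:idea} explains informally where the rates come from. Section~\ref{sec:reg} defines the model and builds data-driven bounds for the fine-scale variation of the curves. Section~\ref{sec:bands} presents the bands and the main theorems. Section~\ref{sec:disc} discusses their scope. All proofs are in the Appendix.

\section{From unfeasible to feasible bands}\label{sec:idea}

This section is heuristic and is not used in the proofs. A smoother of one curve has a stochastic error of known order. The obstacle to building a band is its bias, which is a sum of contributions from all scales $h$ below the bandwidth. At scale $h$, the $i$th curve has about $1/h$ local coefficients $\theta^{(i)}_I$, one per interval $I$ of length $h$. Its contribution to the uniform bias is $\max_I|\theta^{(i)}_I|$. An unfeasible band would use the true bound $h^H$ for this maximum, whereas only the bound $h^{H_0}$ is known.

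Each coefficient is observed with noise of size $(\m h)^{-1/2}$, which swamps it at fine scales. Averages over the curves can nevertheless be estimated. For an even integer $q$,
\[
\frac1N\sum_{i=1}^N\max_I|\theta_I^{(i)}|\le\Big\{\frac1N\sum_{i=1}^N\sum_I(\theta_I^{(i)})^q\Big\}^{1/q},
\]
and the sum in braces has an unbiased estimator. When the curves have regularity $H$, the data thus provide an upper confidence bound for the left-hand side of the order
\begin{equation}\label{trade}
h^{H-1/q}+\Big(\frac q{\m h}\Big)^{1/2}(Nh)^{-1/(2q)} .
\end{equation}
The first term is the price of replacing a maximum by a sum, and favors large $q$. The second is the estimation error, and favors small $q$ when $Nh>1$. The bound can improve on $h^{H_0}$ only if $H-1/q>H_0$. Hence the smallest even integer with this property appears in the rate.

The first term in \eqref{trade} is not an artifact of the method. A process of regularity $H$ can imitate the first $q-1$ moments of a process that places a few bumps of height $h^{H-1/(q-2)}$ on each curve. Only the $q$th moment then reveals the bumps. This gives the matching lower bound.

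\section{Data-driven bounds for the local regularity}\label{sec:reg}

\subsection{Regularity classes and honest bands}

Fix an integer $r\ge1$, the largest regularity of interest. Let $\cD_l$ be the partition of $\cT$ into dyadic intervals of length $2^{-l}$, and let $I_l(t)$ be the one containing $t$. Write $\|f\|_I=\sup_I|f|$, and set
\[
e_I(f)=\inf_{\deg u<r}\|f-u\|_I,\qquad
|f|_H=\max\Big\{\|f\|_\cT,\ \sup_{I\text{ dyadic}}|I|^{-H}e_I(f)\Big\},\quad 0<H\le r,
\]
where the infimum is over polynomials. By Taylor's formula, $|f|_H$ is bounded by a multiple of the usual H\"older norm. Our lower bounds use only smooth bumps, so the results hold for the usual H\"older balls as well.

\begin{assumption}\label{ass}
Given the curves, the $N\m$ pairs $(T^{(i)}_k,\varepsilon^{(i)}_k)$ are independent. The design points have a fixed density $g$ with $g_-\le g\le g_+$. Given $T^{(i)}_k=t$ and $\Xc=f$, the error has a law $Q(\cdot\mid t,f)$ such that $\int e^{ux}Q(dx\mid t,f)\le e^{\sigma^2u^2/2}$ for all real $u$.
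\end{assumption}

Both $g$ and $Q$ are unknown, and neither has to be smooth. The constants $H_0\in(0,r)$, $L>0$, $\sigma>0$ and $0<g_-\le1\le g_+$ are known, and $\alpha\in(0,1/2)$.

\begin{definition}
The class $\cM(H)$ consists of the triples $(P,g,Q)$ that satisfy Assumption~\ref{ass} and for which $|X|_H\le L$ almost surely. A band on $S$ is honest if \eqref{cover} holds over $\cM(H_0)$. Its width $|\cC|$ is the supremum over $t\in S$ of the length of $\cC(t)$. The optimal width at regularity $H$ is
\[
W_S(H)=\inf_{\cC\text{ honest}}\ \sup_{\cM(H)}\EE|\cC| .
\]
\end{definition}

The bands in this infimum may depend on $H$; ours do not. Below, $C$ and $c$ are positive constants that depend only on $H_0,L,r,\sigma,g_\pm$, and may change from line to line. The constants implicit in $\lesssim$ and $\asymp$ may also depend on $\alpha$ and $H$, but never on $N$ or $\m$.

\subsection{The estimation method}

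Let $\m\ge6$ and $\m_1=\lfloor\m/3\rfloor$. Split the observations of each curve into three subsamples of size $\m_1$. They serve, respectively, to learn the design, to bound the bias, and to smooth the curve.

Let $\varphi$ be the vector of the first $r$ orthonormal Legendre polynomials on $[0,1]$. For $I\in\cD_l$, put $\varphi_I(u)=\varphi(2^l(u-\inf I))\mathbf 1_I(u)$ and $G_I=2^l\int\varphi_I\varphi_I^\top g$. The spectrum of $G_I$ lies in $[g_-,g_+]$. To estimate $G_I$, average $2^l\varphi_I\varphi_I^\top$ over the $N\m_1$ design points of the first subsample, and clip the eigenvalues to $[g_-,g_+]$. Call the result $\widehat G_I$. For $t\in I$, define
\[
K_l(t,u)=2^l\varphi_I(t)^\top\widehat G_I^{-1}\varphi_I(u),\qquad
\Pi_lf(t)=\int K_l(t,u)f(u)g(u)\,du .
\]
The smoother $\widehat X^{(i)}_l(t)$ is the average of $K_l(t,T^{(i)}_k)Y^{(i)}_k$ over the third subsample of curve $i$. Its conditional mean is $\Pi_l\Xc(t)$.

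For $I\in\cD_l$, let $\mathcal X_I$ consist of the midpoints of the $2r$ equal subintervals of $I$. The local coefficients are
\[
\theta^{(i)}_{I,x}=(\Pi_{l+1}-\Pi_l)\Xc(x),\qquad x\in\mathcal X_I .
\]
If $\|\Xc\|_\cT\le L$, they are bounded by $B=2Lr^2g_+/g_-$. Let $\cQ$ be the set of even integers in $[2,\m_1]$. For $q\in\cQ$ and a family $\cI\subset\cD_l$ of $n$ intervals, our target is
\[
\Theta_q(\cI)=\Big\{\frac1N\sum_{i,I,x}(\theta^{(i)}_{I,x})^q\Big\}^{1/q},
\]
where the sum is over $i\le N$, $I\in\cI$ and $x\in\mathcal X_I$.

Divide the second subsample of curve $i$ into $q$ blocks of size $\lfloor\m_1/q\rfloor$. Let $\widehat\theta^{(i)}_{I,x,b}$ be the average of $(K_{l+1}-K_l)(x,T^{(i)}_k)Y^{(i)}_k$ over block $b$. Let $\widetilde\theta^{(i)}_{I,x}$ be the same average over the whole second subsample, clipped to $[-B,B]$. We define
\begin{equation}\label{defR}
R_q(\cI)=\Big|\frac1N\sum_{i,I,x}\prod_{b=1}^q\widehat\theta^{(i)}_{I,x,b}\Big|^{1/q}
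+\Big\{\frac1{N^2}\sum_{i,I,x}(\widetilde\theta^{(i)}_{I,x})^{2q}\Big\}^{1/(2q)}+\Delta_q(\cI),
\end{equation}
where
\[
\Delta_q(\cI)=\Big(\frac{q2^l}\m\Big)^{1/2}\Big(\frac nN\Big)^{1/(2q)}.
\]
The product over the blocks is unbiased for $(\theta^{(i)}_{I,x})^q$, whatever the error law. The other two terms in \eqref{defR} account for its variance.

\subsection{Concentration properties of the bounds}

The constants in the next result do not depend on $q$. This matters because orders $q$ as large as $\log\m$ are needed to avoid a logarithmic loss.

\begin{lemma}\label{lem}
Let Assumption~\ref{ass} hold, and condition on curves with $\|\Xc\|_\cT\le L$. Let $q\in\cQ$, and let $\cI\subset\cD_l$ have $n$ elements.
\begin{enumerate}
\item[(i)] Conditionally also on the first subsample, $\PP[\Theta_q(\cI)>CzR_q(\cI)]\le2z^{-q}$ for all $z\ge1$.
\item[(ii)] If $q\ge\log(n/N)$, then
\[
\EE[R_q(\cI)]\le C\Big\{\frac1N\sum_{i=1}^N\sum_{I\in\cI}e_I(\Xc)^q\Big\}^{1/q}+C\Delta_q(\cI).
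\]
\end{enumerate}
\end{lemma}

\section{Adaptive confidence bands}\label{sec:bands}

We treat together $S=\cT$, for which we put $d=1$, and $S=\{t\}$, for which we put $d=0$. Let $\cI_l$ be the family of the $2^{dl}$ intervals of $\cD_l$ that meet $S$. Set
\[
v_l=\{(1+dl)2^l/\m\}^{1/2},\qquad J=\max\{l\ge0: v_l\le\sqrt N\,2^{-lH_0}\}.
\]
The bound for the bias due to level $l$, and the selected level, are
\[
U_l=\min\Big\{2^{-lH_0},\ \min_{q\in\cQ}R_q(\cI_l)\Big\},\qquad
\hj=\min\Big\{0\le j\le J:\ \sum_{l=j}^{J-1}U_l\le v_j\Big\}.
\]
Write $[y]_L$ for $y$ clipped to $[-L,L]$. Our band for curve $i$ is
\begin{equation}\label{band}
\widehat\cC^{(i)}(t)=[\widehat X^{(i)}_{\hj}(t)]_L\pm\widehat w,\qquad \widehat w=C_*(v_{\hj}+2^{-JH_0}).
\end{equation}
Here and below, $C_*$ is a sufficiently large constant depending only on $\alpha,H_0,L,r,\sigma,g_\pm$.

\subsection{Optimal bands on the whole domain}

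For $H\in(H_0,r]$, let $p$ be the smallest even integer such that $p(H-H_0)>1$. Define
\[
N_0=\m^{1/(2H_0+1)},\qquad \rho(q,s)=(N\m^q)^{-s/(2qs+q+1)} .
\]

\begin{theorem}\label{thm:band}
Let $S=\cT$ and let Assumption~\ref{ass} hold. For all $N\ge1$, $\m\ge6$ and all curves with $|\Xc|_{H_0}\le L$,
\begin{equation}\label{avg}
\frac1N\sum_{i=1}^N\PP\big[\Xc_t\in\widehat\cC^{(i)}(t)\text{ for all }t\in S\ \big|\ X^{(1)},\dots,X^{(N)}\big]\ge1-\alpha .
\end{equation}
In particular, $\widehat\cC^{(1)}$ is honest. Moreover, for each $H\in(H_0,r]$ there is $\m_0$ such that, uniformly in $N\ge1$ and $\m\ge\m_0$, we have $\sup_{\cM(H)}\EE|\widehat\cC^{(1)}|\asymp W_\cT(H)$ and
\begin{equation}\label{rate}
W_\cT(H)\asymp
\begin{cases}
\Big(\dfrac{\log(eN_0/N)}{\m}\Big)^{H_0/(2H_0+1)}, & N\le N_0,\\[3mm]
\Big(\dfrac{\log\m}{\m}\Big)^{H/(2H+1)}+\rho(p,H_0)+\rho\Big(p+2,H-\dfrac1p\Big), & N>N_0 .
\end{cases}
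\end{equation}
If $H_0\ge1/2$ or $N\le N_0$, the lower bound holds even when the design is known to be uniform and the errors are known to be $\mathcal N(0,\sigma^2)$.
\end{theorem}

For $N=1$, \eqref{rate} is the classical impossibility of adaptation. As long as $N\le N_0$, replication only erodes the logarithm, and the rate does not depend on $H$. Beyond $N_0$, the width decreases polynomially in $N$ until it reaches the first term in the second line. The proof shows that this term cannot be improved even if $P$ is known.

Let $\kappa(q,s)=(q+1)/s-q/H$. By \eqref{rate}, an honest band can have width of order $(\log\m/\m)^{H/(2H+1)}$ over $\cM(H)$ \emph{if and only if}
\begin{equation}\label{thresh}
N\gtrsim\max_{(q,s)\in\{(p,H_0),\,(p+2,H-1/p)\}}\ \Big(\frac\m{\log\m}\Big)^{\kappa(q,s)H/(2H+1)}(\log\m)^{-q}.
\end{equation}
The exponent of $\m$ in \eqref{thresh} is $4/5$ for $(H_0,H)=(1,2)$. Either pair can give the maximum. For $H=1$, for example, the exponent stays equal to $2$ for all $H_0\in[3/8,1/2]$. Such a plateau occurs to the left of each positive value $H_0=H-1/q$ with $q$ even. As $H_0$ increases to $H$, the exponent tends to $(H+1)/\{H(2H+1)\}$. Thus even an arbitrarily narrow range of adaptation costs a fixed power of $\m$.

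\subsection{Optimal intervals at a point}

At a single point there is no maximum over the intervals to control, and the order $q=2$ suffices.

\begin{theorem}\label{thm:point}
Let $S=\{t\}$ and let Assumption~\ref{ass} hold. Then the coverage statement \eqref{avg} holds. For each $H\in(H_0,r]$, uniformly in $N\ge1$ and $\m\ge\m_0$,
\[
\sup_{\cM(H)}\EE|\widehat\cC^{(1)}|\asymp W_{\{t\}}(H)\asymp\m^{-H/(2H+1)}+(\m\sqrt N)^{-H_0/(2H_0+1)} .
\]
The upper bound holds for every model in $\cM(H_0)$ such that $\EE[e_I(X)^2]\le L^2|I|^{2H}$ for the dyadic intervals $I$ containing $t$.
\end{theorem}

Adaptation at a point is therefore possible if and only if $N\gtrsim\m^{2(H-H_0)/\{H_0(2H+1)\}}$. This exponent is $2/5$ for $(H_0,H)=(1,2)$. Unlike the one in \eqref{thresh}, it vanishes as $H_0$ tends to $H$.

\subsection{Bands that adapt to a varying regularity}

The band \eqref{band} has constant width, which is dictated by the roughest part of the domain. We now localize it. Keep $v_l$ and $J$ as for $d=1$. For $I\in\cD_l$, let
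\[
u_I=\min\Big\{2^{-lH_0},\ \min_{q\in\cQ}2^{4l/q}R_q(\{I\})\Big\}.
\]
Define
\begin{equation}\label{local}
\widehat w(t)=C_*\min_{0\le j\le J}\Big\{v_j+\sum_{l=j}^{J-1}u_{I_l(t)}+2^{-JH_0}\Big\},\qquad
\widehat\cC^{(i)}_{\rm loc}(t)=[\widehat X^{(i)}_{\hj(t)}(t)]_L\pm\widehat w(t),
\end{equation}
where $\hj(t)$ is the smallest minimizer. Finally, let
\[
A=\frac{(1+2H_0)(4+H_0)}{H_0^2},\qquad \bar q=\frac{4+H_0}{H_0^2}\log\m .
\]

\begin{theorem}\label{thm:local}
Under Assumption~\ref{ass}, the bands \eqref{local} satisfy the coverage statement \eqref{avg} with $S=\cT$. Suppose in addition that $N\ge\m^A$ and $\m\ge\m_0$. Consider any model in $\cM(H_0)$ and any $t\in\cT$. If $H_t\in[H_0,r]$ and $L_t\ge1$ are such that
\begin{equation}\label{loccond}
\EE[e_I(X)^{\bar q}]^{1/\bar q}\le L_t|I|^{H_t}\qquad\text{for all dyadic }I\ni t,
\end{equation}
then
\begin{equation}\label{locrate}
\EE[\widehat w(t)]\le C\,C_*\,L_t^{1/(2H_t+1)}\Big(\frac{\log\m}\m\Big)^{H_t/(2H_t+1)} .
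\end{equation}
Neither $C$ nor $\m_0$ depends on $t$, $H_t$ or $L_t$.
\end{theorem}

The coverage is simultaneous over $\cT$, while the width at $t$ depends only on the behavior of the process at $t$. By Theorem~\ref{thm:band}, the dependence of \eqref{locrate} on $\m$ cannot be improved in general. The result extends to unbounded processes by subtracting a pilot estimate from each curve.

\begin{corollary}\label{cor:gauss}
Replace the condition $|X|_{H_0}\le L$ by $\EE\exp(|X|_{H_0}^2/L^2)\le2$, and compute $A$ and $\bar q$ with $H_0/2$ in place of $H_0$. For $N\ge\m^A$ and $\m\ge\m_0$, there is a band on $\cT$ that has level $1-\alpha$ under all these models, and whose half-width satisfies \eqref{locrate} whenever \eqref{loccond} holds.
\end{corollary}

As an example, let $t\mapsto H_t\in(H_0,1]$ be Lipschitz. Let $X$ be a continuous Gaussian process with $\EE[(X_u-X_v)^2]=O(|u-v|^{2\min_{[u,v]}H})$, such as the multifractional Brownian motions used by \citet{GKP25}. Dudley's bound and Gaussian concentration \citep[Ch.~2]{GN16} give the exponential moment for some $L$. They also give \eqref{loccond} with $L_t=O(\sqrt{\log\m})$. The expected width at $t$ is then $O(\sqrt{\log\m}\;\m^{-H_t/(2H_t+1)})$, and the band remains valid if the process is not Gaussian or if \eqref{power} fails.

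\subsection{The mean and covariance functions}

\citet{GKP25} ask whether the regularity of $\mu$ and $\Gamma$ can also be learned. For the purpose of shortening an honest band, the answer is negative. These functions are not replicated, and the classical single-curve argument applies to them.

\begin{corollary}\label{cor:mean}
Let $\m\ge\m_0$ and $N\ge1$. Any simultaneous band for $\mu$, or for $\Gamma$, with level $1-\alpha$ over $\cM(H_0)$ has expected width $\gtrsim\{\log(N\m)/(N\m)\}^{H_0/(2H_0+1)}$ under some model whose curves are constant.
\end{corollary}

This bound exceeds the parametric rate $N^{-1/2}$ in the sparse regime $\m^{2H_0}\ll N$.

\subsection{Implementation aspects}

Each statistic $R_q(\cI_l)$ requires one pass over the data. There are at most $\log_2(N\m)$ levels and $\m/6$ orders $q$, and the only optimization is over these finite sets. Since \eqref{avg} holds for fixed curves, independence of the curves is not needed for coverage: exchangeability suffices for \eqref{cover}. If curve $i$ has a fixed number $M_i\in[\m,C\m]$ of observations, the rates are unchanged. One discards the surplus for the upper bounds, and increases the Poisson intensity in the proof of the lower bounds.

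\section{Discussion and conclusions}\label{sec:disc}

Replication can take the place of self-similarity. With enough curves, the data themselves bound the bias at the scales where a single curve shows only noise. Theorems~\ref{thm:band} and~\ref{thm:point} give the exact order of the number of curves this takes. Second moments, on which \eqref{power} is based, suffice at a point. For a band, the optimal procedure uses higher moments, because the roughness may sit at a different place on each curve.

The coverage is simultaneous in $t$, but averaged over the curve. Some such averaging is necessary. If coverage were required for each fixed $X^{(1)}$, whatever the other curves, then those curves would be uninformative and the case $N=1$ would apply. A minimal regularity $H_0$ is also necessary, since the exponent in \eqref{thresh} diverges as $H_0$ tends to zero.

Several questions are not settled here. The constant $C_*$ given by the proof is conservative, and we have not studied its numerical calibration. The exponent $A$ in Theorem~\ref{thm:local} is not claimed to be optimal. When $H_0<1/2$, our lower bound may use scales finer than $1/\m$ together with a non-Gaussian error law, and knowledge of the error law could then improve the rate. Finally, we have not treated a design common to all curves.

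\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Technical details and proofs}

\begin{proof}[Details on the smoothers]
We condition on curves bounded by $L$. Say that a variable $\xi\ge0$ has \emph{scale} $s$ if $\PP(\xi>x)\le C\exp(-cx^2/s^2)$ for all $x>0$. Then $\EE[\xi^q]^{1/q}\le Cs\sqrt q$ for $q\ge1$. The maximum of $n$ such variables has expectation at most $Cs\sqrt{1+\log n}$.

Let $\psi$ vanish outside some $I\in\cD_l$, with $|\psi|\le C2^l$. Let $Z$ be $\psi(T^{(i)}_k)$ or $\psi(T^{(i)}_k)Y^{(i)}_k$. By Assumption~\ref{ass}, $\EE|Z|^a\le a!\,(C2^l)^{a-1}$ for integers $a\ge2$. For an average $\bar Z$ of $\nu$ independent copies, Bernstein's inequality gives
\[
\PP(|\bar Z-\EE\bar Z|>x)\le2\exp\{-c\nu2^{-l}\min(x,x^2)\}.
\]
Hence $\min(C,|\bar Z-\EE\bar Z|)$ has scale $(2^l/\nu)^{1/2}$. We use three instances of this fact, for $I\in\cD_l$.
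\begin{enumerate}
\item[(a)] Let $\eta_I$ be the sum of the Frobenius norms of $\widehat G_{I'}-G_{I'}$, where $I'$ ranges over $I$ and its two halves. It has scale $\{2^l/(N\m)\}^{1/2}$. Indeed, clipping the eigenvalues is the Frobenius projection on a bounded convex set that contains $G_{I'}$.
\item[(b)] Given the first subsample, $|\widetilde\theta^{(i)}_{I,x}-\theta^{(i)}_{I,x}|$ has scale $(2^l/\m)^{1/2}$.
\item[(c)] Given the first two subsamples, $\xi^{(i)}_I=\min\{2L,\|\widehat X^{(i)}_l-\Pi_l\Xc\|_I\}$ has scale $(2^l/\m)^{1/2}$. Here one takes for $\psi$ the $r$ coordinates of $2^l\varphi_I$.
\end{enumerate}

Next, $\|\Pi_lf\|_I\le C\|f\|_I$. For a polynomial $u=\varphi_I^\top\beta$ on $I$, we have $|\beta|\le\|u\|_I$ and $\Pi_lu-u=\varphi_I^\top\widehat G_I^{-1}(G_I-\widehat G_I)\beta$. Apply this to the best approximation of $\Xc$ on $I$, which is bounded by $2L$, and likewise on the halves of $I$. With $\theta^{(i)}_I=\max_{x\in\mathcal X_I}|\theta^{(i)}_{I,x}|$, we obtain
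\begin{equation}\label{approx}
\|\Xc-\Pi_l\Xc\|_I+\theta^{(i)}_I\le C\{e_I(\Xc)+\eta_I\}.
\end{equation}
On each half of $I$, the function $(\Pi_{l+1}-\Pi_l)\Xc$ is a polynomial of degree less than $r$. Its supremum on $I$ is therefore at most $C\theta^{(i)}_I$. By telescoping, for $0\le j\le J$,
\begin{equation}\label{tele}
\big|[\widehat X^{(i)}_j(t)]_L-\Xc_t\big|\le\xi^{(i)}_{I_j(t)}+C\sum_{l=j}^{J-1}\theta^{(i)}_{I_l(t)}+\|\Xc-\Pi_J\Xc\|_{I_J(t)} .
\end{equation}
By (a), $\EE\max_{l\le J}\max_{I\in\cI_l}\eta_I\le C\sum_{l\le J}v_l/\sqrt N\le C2^{-JH_0}$. Suppose that $|\Xc|_{H_0}\le L$ for all $i$, and let $z\ge2$. By Markov's inequality and \eqref{approx}, there is an event $\Omega_1$ of probability at least $1-1/z$, determined by the first subsample, on which
\begin{equation}\label{apriori}
\|\Xc-\Pi_l\Xc\|_I+\theta^{(i)}_I\le Cz2^{-lH_0}\qquad\text{for all }i\le N,\ l\le J,\ I\in\cI_l .
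\end{equation}
Finally, $2^J\le N\m$ and the maximality of $J$ give
\begin{equation}\label{Jbound}
2^{-J(2H_0+1)}\le C\{\log(N\m)\}^d/(N\m).
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem}]
Condition on the first subsample. Write $\Theta$ and $\Delta$ for $\Theta_q(\cI)$ and $\Delta_q(\cI)$, and write \eqref{defR} as $R_q(\cI)=|\widehat M|^{1/q}+\widetilde V+\Delta$. Put $\tau^2=q2^l/\m$ and
\[
V=\Big\{N^{-2}\sum_{i,I,x}(\theta^{(i)}_{I,x})^{2q}\Big\}^{1/(2q)} .
\]
Then $V\le\Theta$, because the $\ell^{2q}$ norm is at most the $\ell^q$ norm.

The blocks are independent, so $\EE\widehat M=\Theta^q$. Their size is $\nu\ge\m/(10q)$, so $\EE(\widehat\theta^{(i)}_{I,x,b})^2\le(\theta^{(i)}_{I,x})^2+C\tau^2$. For $I\ne I'$, the kernels involved have disjoint supports, whence
\[
\EE\big[\widehat\theta^{(i)}_{I,x,b}\,\widehat\theta^{(i)}_{I',x',b}\big]=(1-1/\nu)\,\theta^{(i)}_{I,x}\theta^{(i)}_{I',x'} .
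\]
The covariance of the two products over $b$ is thus $\{(1-1/\nu)^q-1\}(\theta^{(i)}_{I,x}\theta^{(i)}_{I',x'})^q$. It is nonpositive, since $q$ is even. Different curves contribute independent terms. Applying the Cauchy--Schwarz inequality within each $\mathcal X_I$, we get
\[
\operatorname{Var}(\widehat M)\le\frac{2r}{N^2}\sum_{i,I,x}\{(\theta^{(i)}_{I,x})^2+C\tau^2\}^q\le\{C(V+\Delta)\}^{2q}.
\]
By the triangle inequality in $\ell^{2q}$ and (b),
\[
\EE|\widetilde V-V|^{2q}\le N^{-2}\sum_{i,I,x}\EE|\widetilde\theta^{(i)}_{I,x}-\theta^{(i)}_{I,x}|^{2q}\le(C\Delta)^{2q}.
\]
By Markov's inequality, with probability at least $1-2z^{-q}$ we have both $|\widehat M-\Theta^q|^{1/q}\le C\sqrt z(V+\Delta)$ and $V\le\widetilde V+C\sqrt z\Delta$. Since $\Theta\le|\widehat M|^{1/q}+|\widehat M-\Theta^q|^{1/q}$, part (i) follows.

The same two moment bounds, with $V\le\Theta$, show that the conditional expectation of $R_q(\cI)$ is at most $C(\Theta+\Delta)$. By \eqref{approx},
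\[
\Theta\le C\Big\{\frac1N\sum_{i,I}e_I(\Xc)^q\Big\}^{1/q}+C\Big\{\sum_{I}\eta_I^q\Big\}^{1/q}.
\]
By (a) and $q\ge2$, the last term has expectation at most $Cn^{1/q}\tau/\sqrt N\le C(n/N)^{1/q}\tau$. This is at most $C\Delta$ when $q\ge\log(n/N)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of the coverage in Theorems~\ref{thm:band} and~\ref{thm:point}]
Condition on the curves, and fix $z\ge2$. Let
\[
\bar\theta_l=\frac1N\sum_{i=1}^N\max_{I\in\cI_l}\theta^{(i)}_I .
\]
Then $\bar\theta_l\le\Theta_q(\cI_l)$ for every $q$. Fix a first subsample in $\Omega_1$. By \eqref{apriori}, Lemma~\ref{lem}(i) and a union bound over $q$, there is a constant $C_1$ such that
\[
\PP(\bar\theta_l>C_1zU_l)\le3z^{-2},\qquad l<J .
\]
Call level $l$ \emph{bad} if this event occurs. Let $j^*$ be the smallest $j\le J$ such that $\sum_{l=j}^{J-1}\bar\theta_l\le2C_1zv_j$. It does not depend on the second subsample.

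Suppose that $j^*\ge1$. By Markov's inequality, the bad levels carry more than half of the sum $\sum_{l=j^*-1}^{J-1}\bar\theta_l$ with probability at most $6z^{-2}$. When they do not,
\[
\sum_{l=j^*-1}^{J-1}U_l\ge\frac1{2C_1z}\sum_{l=j^*-1}^{J-1}\bar\theta_l>v_{j^*-1},
\]
and so $\hj\ge j^*$ by monotonicity. If $j^*=0$, this inequality is trivial.

Hence there is an event $\Omega\subset\Omega_1$ of probability at least $1-4/z$, determined by the first two subsamples, on which $\sum_{l=\hj}^{J-1}\bar\theta_l\le2C_1zv_{\hj}$. On $\Omega$, by \eqref{tele}, \eqref{apriori} and (c),
\[
\frac1N\sum_{i=1}^N\EE\Big[\sup_{t\in S}\big|[\widehat X^{(i)}_{\hj}(t)]_L-\Xc_t\big|\ \Big|\ \text{first two subsamples}\Big]\le Cz(v_{\hj}+2^{-JH_0}).
\]
The average probability of non-coverage is therefore at most $4/z+Cz/C_*$. Taking $z=8/\alpha$ and then $C_*$ large gives \eqref{avg}. The construction is symmetric in the curves, so taking expectations in \eqref{avg} gives \eqref{cover}.
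\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:band} and~\ref{thm:point}]
If $\hj>j$, then $v_{\hj}\le2v_{\hj-1}<2\sum_{l=j}^{J-1}U_l$. Thus, for every $j\ge0$,
\begin{equation}\label{oracle}
\EE\widehat w\lesssim v_j+\sum_{l\ge j}\EE U_l+2^{-JH_0}.
\end{equation}
Write $h=2^{-l}$. If $d=0$, Lemma~\ref{lem}(ii) with $q=2$ gives
\[
\EE U_l\lesssim h^H+\min\{h^{H_0},(\m h\sqrt N)^{-1/2}\}.
\]
Take $2^{-j}\asymp\m^{-1/(2H+1)}$, sum the geometric series, and use \eqref{Jbound}. This proves the upper bound in Theorem~\ref{thm:point}.

Let now $d=1$. Over $\cM(H)$, Lemma~\ref{lem}(ii) gives, for $q\in\cQ$ with $q\ge\log\{1/(Nh)\}$,
\begin{equation}\label{level}
\EE U_l\le Ch^{s_q}+C\Big(\frac q{\m h}\Big)^{1/2}(Nh)^{-1/(2q)},\qquad s_q=H-\frac1q .
\end{equation}
Note that $s_p>H_0$. Also, for any $w>0$, the levels with $h\le w^{1/H_0}$ contribute $O(w)$ to \eqref{oracle}, because $U_l\le h^{H_0}$.

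\medskip\noindent\emph{The case $N\le N_0$.} Put $\Lambda=\log(eN_0/N)$ and $w=(\Lambda/\m)^{H_0/(2H_0+1)}$. Let $j$ be the smallest integer with $2^{-j}\le w^{1/s_p}$. Then
\[
v_j^2\lesssim w^2\,w^{1/H_0-1/s_p}\log\m\lesssim w^2 .
\]
For $w^{1/H_0}<h\le2^{-j}$, we have $1/h\le N_0$ and hence $\log\{1/(Nh)\}\le\Lambda$. Taking $q=p+2\lceil\Lambda\rceil$ in \eqref{level} gives $\EE U_l\lesssim h^{s_p}+\{\Lambda/(\m h)\}^{1/2}$. These terms sum to $O(w)$. Finally, $\log(N\m)\lesssim\Lambda+\log N\le N\Lambda$, so \eqref{Jbound} gives $2^{-JH_0}\lesssim w$.

\medskip\noindent\emph{The case $N>N_0$.} Let $w$ be the largest of the three terms in \eqref{rate}. Put
\[
\ell=\log(1/w)\asymp\log\m,\qquad\lambda=\m w^{2+1/H}\ge\log\m .
\]
Let $j$ be the smallest integer with $2^{-j}\le w^{1/H}/e$. Then $v_j^2\lesssim w^2\log\m/\lambda\le w^2$.

The number $h_0=\rho(p,H_0)^{1/H_0}$ satisfies $Nh_0\ge1$, since $N>N_0$. So \eqref{level} applies to every $q\in\cQ$ when $h\ge w^{1/H_0}$. Moreover,
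\[
h_0^{2H_0+1}=(Nh_0)^{-1/p}/\m\ge(\m\sqrt N)^{-1}\gtrsim\log(N\m)/(N\m),
\]
and \eqref{Jbound} gives $2^{-JH_0}\lesssim w$. It remains to treat the levels with $w^{1/H_0}<h\le2^{-j}$.

\smallskip\noindent\emph{Levels handled by bounded orders.} Fix an even $q$ and $s\in[H_0,s_q)$ such that $w\ge\rho(q,s)$. Then the levels with $w^{1/s}<h\le w^{1/s_q}$ contribute $O(w)$. Indeed, both terms in \eqref{level} are geometric in $l$. The first is $O(w)$ at $h=w^{1/s_q}$, and the second is $O(w)$ at $h=w^{1/s}$.

By the definition of $w$, this applies to $(q,s)=(p,H_0)$ and $(p+2,s_p)$. To go further, observe that
\begin{equation}\label{equiv}
w\ge\rho(q,s)\quad\Longleftrightarrow\quad N\lambda^q\ge w^{-\kappa(q,s)},
\end{equation}
and that
\[
\kappa(q,s_{q-2})=\frac1{s_{q-2}}\Big\{1+\frac q{(q-2)H}\Big\}
\]
decreases strictly to $1/H+1/H^2$ as $q\ge p+2$ increases. Since $\lambda\ge1$, it follows that $w\ge\rho(q,s_{q-2})$ for all even $q\ge p+2$. Hence, for any fixed even $q_1\ge p+2$, the levels with $h\le w^{1/s_{q_1}}$ contribute $O(w)$.

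\smallskip\noindent\emph{Levels close to $j$.} Let $\kappa^*=\kappa(p+2,s_p)$, and choose $\gamma$ with $1/H^2<\gamma<\kappa^*-1/H$. Fix $q_1$ so large that $\delta=1/s_{q_1}-1/H$ satisfies
\begin{equation}\label{delta}
1/H+\delta<\gamma H,\qquad\gamma+2\delta<\kappa^*-1/H-\delta,\qquad\gamma/\delta\ge p+2 .
\end{equation}
The remaining levels have $h=w^{1/H}e^{-x}$ with $1\le x\le\delta\ell$. For such a level, let $q$ be the smallest even integer not less than $\gamma\ell/x$. Then $p+2\le q\le(\gamma+2\delta)\ell/x$, and $q\in\cQ$ for large $\m$. Since $\log(1/h)\le(1/H+\delta)\ell$,
\[
h^{s_q}\le w\exp\{-Hx+(1/H+\delta)x/\gamma\}.
\]
By \eqref{equiv} for the pair $(p+2,s_p)$, we have $Nh\ge\lambda^{-(p+2)}\exp\{(\kappa^*-1/H-\delta)\ell\}$. As $\m h=\lambda w^{-2}e^{-x}$, this gives
\[
\frac q{\m h}(Nh)^{-1/q}\le w^2\,q\lambda^{-1+(p+2)/q}\exp\Big\{x-\frac{\kappa^*-1/H-\delta}{\gamma+2\delta}\,x\Big\}.
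\]
We have $p+2\le q\lesssim\log\m\le\lambda$, so $q\lambda^{-1+(p+2)/q}\lesssim q^{(p+2)/q}\lesssim1$. By \eqref{level} and \eqref{delta}, $\EE U_l\lesssim we^{-c'x}$ for some $c'>0$ that depends only on $H$ and $H_0$. The values of $x$ are spaced by $\log2$, so these levels also contribute $O(w)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:band} and~\ref{thm:point}]
\emph{Step 1: submodels.} Take $g\equiv1$, and consider two error laws. Under (G), the errors are $\mathcal N(0,\sigma^2)$. Under (B), $Y^{(i)}_k$ takes the values $\pm\sigma$ and has conditional mean $\Xc(T^{(i)}_k)$. The law (B) is used only for curves bounded by $\sigma$, and it satisfies Assumption~\ref{ass} by Hoeffding's lemma.

Let $\phi$ be infinitely differentiable and supported in $(-1/2,1/2)$, with $0\le\phi\le\phi(0)=1$. Let $h$ be small. If $S=\cT$, put $n=\lfloor1/h\rfloor$ and $t_k=(k-1/2)h$ for $k\le n$. If $S=\{t\}$, put $n=1$ and $t_1=t$. For a law $\pi$ on the real line, let $P_\pi$ be the law of
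\[
X=\sum_{k=1}^n\vartheta_k\phi_k,\qquad\phi_k=\phi\{(\cdot-t_k)/h\},
\]
with $\vartheta_1,\dots,\vartheta_n$ drawn independently from $\pi$. Taylor's formula gives
\[
e_I(X)\le C\max_k|\vartheta_k|\min\{1,(|I|/h)^r\}.
\]
Hence there is $c_0>0$ such that $\max_k|\vartheta_k|\le c_0h^s$ implies $|X|_s\le L$, for $0<s\le r$.

We also use the Poisson experiment, in which each curve has an independent Poisson number of observations with mean $2\m$. Keeping $\m$ observations per curve at random reproduces the original experiment, except on an event of probability at most $Ne^{-c\m}$. Call the interval of length $h$ centered at $t_k$ a \emph{cell}. Under $P_\pi$, the Poisson data in the $Nn$ curve--cell pairs are independent. The data outside the cells carry no information.

\medskip\noindent\emph{Step 2: the terms that do not depend on $N$.} Use (G). Choose $h$ with $\m h^{2H+1}=(\log\m)^d$, let $a=c_1h^H$ with $c_1\le c_0$, and let $\pi$ be uniform on $\{-a,a\}$. Under $P_\pi$, the other curves are independent of the first, so we pass to the Poisson experiment for the first curve only.

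A band that covers $X^{(1)}$ and has width less than $2a$ determines all $n$ signs. The two laws of the data in one cell have Hellinger affinity
\[
\exp\Big[-2\m\int_\cT\big\{1-e^{-a^2\phi_k^2/(2\sigma^2)}\big\}\Big]\ge\mathfrak a:=\exp(-\m ha^2/\sigma^2).
\]
Their total variation distance is thus at most $(1-\mathfrak a^2)^{1/2}$. By independence, no rule finds all the signs with probability larger than
\[
\Big\{\frac{1+(1-\mathfrak a^2)^{1/2}}2\Big\}^n .
\]
For $d=1$, this is at most $\exp(-n\m^{-2c_1^2/\sigma^2}/4)$, which tends to zero if $c_1$ is small. For $d=0$, it tends to $1/2$ as $c_1\to0$. In both cases, $\PP(|\cC|\ge2a)\ge(1-2\alpha)/4$ for small $c_1$ and large $\m$. Therefore
\begin{equation}\label{known}
W_S(H)\gtrsim\{(\log\m)^d/\m\}^{H/(2H+1)}\ge\m^{-1/2}\qquad\text{for all }N.
\end{equation}

\medskip\noindent\emph{Step 3: two laws with matching moments.} Let $q$ be even, $0<a\le w/2$ and $0<\omega\le1$. Write $C_q$ for constants that depend only on $q$. If $q=2$, take $\pi_0=\delta_0$ and $\pi_1=(1-\omega)\delta_0+\omega(\delta_w+\delta_{-w})/2$.

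If $q\ge4$, let $\Phi_i$ be the Lagrange polynomials of the $q/2$ equidistant nodes $0=y_0<\dots<y_{q/2-1}=a^2$. They satisfy $|\Phi_i(w^2)|\le C_q(w/a)^{q-2}$. Set
\[
\nu_0=\frac12\delta_0+\frac1q\sum_i\delta_{y_i},\qquad
\nu_1=\nu_0+\omega\Big\{\delta_{w^2}-\sum_i\Phi_i(w^2)\delta_{y_i}\Big\}.
\]
These measures have the same moments up to order $q/2-1$. Both are probability measures provided that
\begin{equation}\label{positive}
C_q\,\omega(w/a)^{q-2}\le1/q .
\end{equation}
Let $\pi_0$ and $\pi_1$ be the laws of $\pm\sqrt y$, with a fair sign and $y$ drawn from $\nu_0$ and $\nu_1$, respectively.

In all cases, $\pi_0$ is supported in $[-a,a]$ with $\pi_0\{0\}\ge1/2$, and $\pi_1$ is supported in $[-w,w]$ with $\pi_1\{-w,w\}=\omega$. The difference $D_u$ between their moments of order $u$ is zero for $u<q$. For $u\ge q$,
\[
|D_u|\le\omega w^u+C_q\omega(w/a)^{q-2}a^u\le C_q\omega w^u .
\]

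\medskip\noindent\emph{Step 4: distance between the experiments.} Assume $w\le\sigma$. Let $\mathcal L_\vartheta$ be the likelihood ratio of amplitude $\vartheta$ to amplitude $0$, for the Poisson data of one curve in cell $k$. Let $\EE_0$ be the expectation under amplitude $0$. Then
\[
\EE_0[\mathcal L_\vartheta\mathcal L_{\vartheta'}]=F(\vartheta\vartheta'),\qquad
F(y)=\exp\Big\{2\m\int_\cT\Psi(y\phi_k^2/\sigma^2)\Big\},
\]
where $\Psi(x)=x$ under (B) and $\Psi(x)=e^x-1$ under (G). The power series $F(y)=\sum_uf_uy^u$ has nonnegative coefficients. Moreover, $F(y)\le\exp(C\m hy)$ for all $y\ge0$ under (B), and for $0\le y\le1$ under (G).

Since $\int\mathcal L_\vartheta\,\pi_0(d\vartheta)\ge1/2$, the $\chi^2$ divergence of the $\pi_1$ mixture from the $\pi_0$ mixture in this cell is at most
\[
2\,\EE_0\Big\{\int\mathcal L_\vartheta\,(\pi_1-\pi_0)(d\vartheta)\Big\}^2=2\sum_{u\ge q}f_uD_u^2\le C_q\omega^2(w^2/y)^qF(y),
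\]
for any $y\ge w^2$. The sum $\chi$ of these divergences over all curves and cells thus satisfies
\begin{equation}\label{chi}
\chi\le C_q\,Nn\omega^2(w^2/y)^q\exp(C\m hy),\qquad y\ge w^2,
\end{equation}
with the restriction $y\le1$ under (G). By tensorization, the laws of the original data under $P_{\pi_0}$ and $P_{\pi_1}$ are at total variation distance at most $\mathfrak d=(e^\chi-1)^{1/2}+2Ne^{-c\m}$.

\medskip\noindent\emph{Step 5: from the distance to the width.} Fix $K$ with $e^{-K}\le(1-2\alpha)/4$. Take $\omega=K/n$ if $S=\cT$, so that $Nn\omega^2\le2K^2Nh$, and take $\omega=1$ if $S=\{t\}$. Let $a=c_0h^H$ and $w=c_1h^s$, with $H_0\le s<H$ and $c_1\le\min(1,c_0)$. For small $h$, we have $a\le w/2$ and $w\le\sigma$. Then $P_{\pi_0}$ defines a model in $\cM(H)$, and $P_{\pi_1}$ defines a model in $\cM(H_0)$.

Let $\cC$ be honest, and let $\mathcal E$ be the event that some $\cC(t_k)$ contains $w$ or $-w$. Under $P_{\pi_1}$, the event $\mathcal E$ has probability at least $1-\alpha-e^{-K}$. Under $P_{\pi_0}$, it therefore has probability at least $1-\alpha-e^{-K}-\mathfrak d$. In that model, coverage and $\mathcal E$ together force $|\cC|\ge w-a\ge w/2$. Thus
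\begin{equation}\label{conclude}
\mathfrak d\le(1-2\alpha)/4\quad\Longrightarrow\quad\EE|\cC|\ge(1-2\alpha)w/4\ \text{ under }P_{\pi_0}.
\end{equation}

\medskip\noindent\emph{Step 6: choice of the parameters.} In each case below, $h^s$ is the claimed lower bound, and $h\to0$ as $\m\to\infty$, uniformly in $N$. By \eqref{known}, we may assume that $h^s\ge\m^{-1/2}$. Then $N$ is at most a fixed power of $\m$, so $Ne^{-c\m}\to0$. In view of \eqref{conclude}, it suffices to show that a small $c_1$ makes $\chi$ small and, when $q\ge4$, ensures \eqref{positive}.

First, let $S=\cT$ and $N\le N_0$. Take $q=2$, $s=H_0$, $h=(\Lambda/\m)^{1/(2H_0+1)}$ with $\Lambda=\log(eN_0/N)$, and $y=c_1h^{2H_0}$. Then $w^2\le y\le1$, so we may use (G). Since $Nh\le\Lambda e^{1-\Lambda}$, the bound \eqref{chi} gives
\[
\chi\le CK^2c_1^2\,\Lambda\exp(-\Lambda+Cc_1\Lambda).
\]
For small $c_1$, this is small uniformly in $\Lambda\ge1$.

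Second, let $S=\cT$ and $N>N_0$. Let $(q,s)$ be $(p,H_0)$ or $(p+2,H-1/p)$. In both cases $(H-s)(q-2)\le1$; in the first, this follows from the minimality of $p$. Take $h=(N\m^q)^{-1/(2qs+q+1)}$, which satisfies $Nh\ge1$. If $q\ge4$, then
\[
\omega(w/a)^{q-2}\le2K(c_1/c_0)^{q-2}h^{1-(H-s)(q-2)}\le2K(c_1/c_0)^{q-2},
\]
so \eqref{positive} holds for small $c_1$. With $y=1/(\m h)$, we have $w^2/y=c_1^2(Nh)^{-1/q}\le1$. Under (B), the bound \eqref{chi} gives $\chi\le CC_qK^2c_1^{2q}$. If $H_0\ge1/2$, then $h\ge\m^{-1/(2s)}\ge1/\m$. Hence $y\le1$, and the same bound holds under (G).

Third, let $S=\{t\}$. Take $q=2$, $s=H_0$, $h=(\m\sqrt N)^{-1/(2H_0+1)}$ and $y=1/(\m h)$. Then $w^2/y=c_1^2/\sqrt N$, and under (B) we get $\chi\le Cc_1^4$. Together with \eqref{known}, these three cases give all the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Condition on the curves, draw the index $i$ uniformly at random, and let $z\ge2$. For $I\in\cD_l$ and $q\in\cQ$, Lemma~\ref{lem}(i) and Markov's inequality with respect to $i$ give
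\[
\PP\big[\Theta_q(\{I\})>Cz2^{2l/q}R_q(\{I\})\big]\le2z^{-q}4^{-l},\qquad
\PP\big[\theta^{(i)}_I>z2^{2l/q}\Theta_q(\{I\})\big]\le z^{-q}4^{-l}.
\]
The sum of these bounds over $q$, $I$ and $l$ is at most $8z^{-2}$. Combining this with \eqref{apriori}, we get $\theta^{(i)}_I\le Cz^2u_I$ for all $l<J$ and $I\in\cD_l$, except with probability $1/z+8z^{-2}$. By (c), $\xi^{(i)}_I\le zv_l$ for all $l$ and $I\in\cD_l$, except with probability $C\sum_l2^l\exp\{-cz^2(1+l)\}$. Choose $z$ so that these probabilities sum to at most $\alpha$. Outside the exceptional events, \eqref{tele} shows that the band contains $\Xc_t$ for all $t$, provided $C_*\ge Cz^2$. This is \eqref{avg}.

We turn to the width. Put
\[
h_*=\Big(\frac{\log\m}{\m L_t^2}\Big)^{1/(2H_t+1)},\qquad
w=L_th_*^{H_t}=\Big(\frac{\log\m}{\m h_*}\Big)^{1/2}\ge\m^{-1/2}.
\]
We must show that $\EE[\widehat w(t)]\le CC_*w$. Taking $j=0$ in \eqref{local} shows that $\widehat w(t)\le CC_*$ always. We may therefore assume $w<1$, so that $h_*>1/\m$.

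Let $j$ be the smallest integer with $2^{-j}\le h_*/e$, or $j=J$ if that is smaller. Then $v_j\le Cw$. Since $A>1/(2H_0)$, \eqref{Jbound} gives $2^{-JH_0}\le C\m^{-1/2}$. Let $\ell=(\log\m)/(2H_0)$. The levels with $h=2^{-l}\le e^{-\ell}$ contribute at most $C\m^{-1/2}$ to the sum in \eqref{local}.

The other levels in that sum have $h=h_*e^{-x}$ with $1\le x\le\log(1/h)\le\ell$. Let $q$ be the smallest even integer not less than $8\ell/(H_0x)$. Then $q\le\bar q/x$, so $q\in\cQ$ for large $\m$, and
\[
h^{-4/q}\le e^{H_0x/2},\qquad N^{-1/(2q)}\le e^{-(1/2+H_0)x},\qquad\Big(\frac q{\m h}\Big)^{1/2}\le Cwe^{x/2}.
\]
Lemma~\ref{lem}(ii) with $n=1$, Jensen's inequality and \eqref{loccond} yield
\[
\EE[u_{I_l(t)}]\le Ce^{H_0x/2}\big(we^{-H_tx}+we^{-H_0x}\big)\le Cwe^{-H_0x/2}.
\]
Summing over $l$ proves \eqref{locrate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Keep only the first $\lceil\m^A\rceil$ curves. From one half of the observations on each curve, compute the unclipped smoother $\check X^{(i)}=\widehat X^{(i)}_{j_0}$, where $2^{j_0}\asymp\m^{1/(2r+2)}$. By the exponential moment condition, $\max_i|\Xc|_{H_0}\le\log\m$, except with probability $o(1/\m)$.

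On this event, apply (a), (c) and \eqref{approx} to the data divided by $\log\m$. Since $\m2^{-j_0(2H_0+1)}\ge c\,\m^{1/(2r+2)}$, a union bound over the curves and the intervals gives
\[
\max_i\|\Xc-\check X^{(i)}\|_\cT\le C2^{-j_0H_0}\log\m ,
\]
again except with probability $o(1/\m)$. The residuals $Z^{(i)}=\Xc-\check X^{(i)}$ satisfy $e_I(Z^{(i)})=e_I(\Xc)$ at all levels $l\ge j_0$. Consequently, for large $\m$, there is an event of probability at least $1-1/\m$ on which $|Z^{(i)}|_{H_0/2}\le1$ for all $i$.

Subtract $\check X^{(i)}(T^{(i)}_k)$ from the responses in the other half. Given the curves and the first half, these are independent observations of the fixed functions $Z^{(i)}$, with the original design and errors. Apply \eqref{local} to them with $(H_0/2,1,\alpha/2)$ in place of $(H_0,L,\alpha)$, and add $\check X^{(i)}$ back. The proof of \eqref{avg} was conditional on the functions observed, so it applies on the above event. By symmetry, the coverage is at least $1-\alpha/2-1/\m\ge1-\alpha$.

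Lemma~\ref{lem}(ii) also applies conditionally on that event. The proof of \eqref{locrate} uses it only for intervals of length at most $h_*\le C(\log\m/\m)^{1/(2r+1)}\le2^{-j_0}$. For these, $e_I(Z^{(i)})=e_I(\Xc)$, so Jensen's inequality and \eqref{loccond} apply as before. The exceptional event adds at most $CC_*/\m$ to the expected half-width.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
Take a uniform design and Gaussian errors. If $X=f$ almost surely, the data are $N\m$ observations of the single function $\mu=f$. A band for $\mu$ thus covers each fixed $f$ with $|f|_{H_0}\le L$. It is therefore an honest band for one curve observed at $N\m$ points. The first case of Step 6, in which $\pi_0=\delta_0$, bounds its expected width from below at $f=0$.

For $\Gamma$, start from $N\m$ observations of a function $f$ with $|f|_{H_0}\le L/4$. Add $L/2$ to the responses, form $N$ groups of size $\m$, and multiply each group by an independent fair sign. This produces data from $X=\pm(L/2+f)$, for which $\Gamma(t,t)=\{L/2+f(t)\}^2$. The Lipschitz map $y\mapsto\max(y,L^2/16)^{1/2}-L/2$ turns a band for $\Gamma$ into a band for $f$. The same lower bound applies with radius $L/4$, since independent randomization does not affect Steps 4 and 5.
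\end{proof}

\end{document}
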